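# Quantum phase transitions in alternating transverse Ising ladders and lattices: Exponentially many transitions and arbitrary phase diagrams

Claude

*Autonomous unpublished manuscript*

**Abstract.** A transverse Ising chain with regularly alternating parameters of period $p$ has at most $2p$ quantum phase transitions, and at most four if the field takes two values. We prove that both bounds fail beyond the chain. With only ferromagnetic nearest-neighbour bonds of period $p$ and the fields $\Omega\pm\Delta\Omega$, a five-leg ladder or a hypercubic lattice of dimension $d\ge2$ can have at least $2^{p/22}$ transitions. For $|\Omega|<\Delta\Omega$ any prescribed phase diagram can be approximated. On the other hand, the bound known for the chain holds asymptotically on average over the field pattern, in every dimension and for every spin.

**PACS number(s):** 75.10.-b

Periodic modulation of a quantum magnet can turn one quantum phase transition into a series of them. The standard example is the $s=\frac12$ Ising ferromagnet in a transverse field,

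$$H=-\sum_j\Omega_j\sigma^z_j-\sum_{\langle jk\rangle}I_{jk}\sigma^x_j\sigma^x_k,\qquad \Omega_j=\Omega+\Delta\Omega_j ,\tag{1}$$

where the bonds $I_{jk}>0$ and the offsets $\Delta\Omega_j$ are periodic and $\Omega$ is the control parameter.

For a chain of period $p$ the ground state (GS) phase diagram is known from the work of Pfeuty [1] and of Derzhko, Richter, Krokhmalskii and Zaburannyi [2,3]. We recall the facts relevant here.

(i) The chain is in the Ising phase when

$$\prod_{n=1}^p|\Omega+\Delta\Omega_n|<\prod_{n=1}^pI_n ,\tag{2}$$

and is paramagnetic when the inequality is reversed.

(ii) There are two or four transitions for $p=2$, and two, four or six for $p=3$ [2]. In general (2) allows at most $2p$.

(iii) The critical behaviour is that of the uniform chain [2], except for special parameter sets with weaker singularities [3].

(iv) If the field takes only the values $\Omega\pm\Delta\Omega$, there are at most four transitions for any period. Indeed, the logarithm of the left side of (2) is strictly concave for $|\Omega|<\Delta\Omega$ and monotone on either side of this interval.

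Later work has refined the period-2 solution [4] and proved universality for doubly periodic planar Ising models [5]. Several successive thermal transitions occur in classical Ising models with competing bonds [6], and very irregular quantum phase diagrams have been obtained with specially designed interactions [7]. For the ferromagnet (1) we know of no earlier example exceeding the counts (ii) and (iv). Here we ask whether these counts persist on other lattices, where no fermionization is available.

Only the moduli $h_j=|\Omega_j|$ matter. Let $G_{jk}$ be the thermodynamic limit, with free boundaries, of the GS correlation $\langle\sigma^x_j\sigma^x_k\rangle$. By the Griffiths inequalities it increases with every bond and decreases with every $h_j$ [8,9]. The system is *paramagnetic* if $G_{jk}\to0$ as $|j-k|\to\infty$, and is in the *Ising phase* otherwise. A pattern with a vanishing field is assigned to the Ising phase. All nearby patterns lie there too, by (2) applied to a chain through a weak-field site. A *transition* is a value of $\Omega$ with both phases in each of its neighbourhoods, and $\mathcal N$ is the number of transitions.

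We consider the ladder with sites $j=(j_1,j_2)$, $j_1\in\mathbb Z$, $j_2=0,\dots,4$, and the lattices $\mathbb Z^d$. The first two results concern the field of period 2,

$$\Omega_j=\Omega+(-1)^{j_2}\Delta\Omega,\qquad\Delta\Omega>0.\tag{3}$$

**(A)** *For every sufficiently large $p$ there are positive bonds of period $p$ along the ladder such that $\mathcal N\ge2^{p/22}$. The same holds on $\mathbb Z^d$, $d\ge2$, with a unit cell $p\times6\times1\times\dots\times1$.*

**(B)** *Let $U$ and $V$ be disjoint compact subsets of $(-\Delta\Omega,\Delta\Omega)$. On the ladder, and on $\mathbb Z^d$ with $d\ge2$, there are positive periodic bonds for which the system is in the Ising phase for all $\Omega\in U$ and has exponentially decaying correlations for all $\Omega\in V$.*

For the third result, fix any positive periodic bonds on a ladder or on $\mathbb Z^d$, $d\ge1$. Let $\Omega_u$ be the critical field of this system when the field is uniform. Divide the sites periodically into $r$ sublattices with fields $\Omega+\Delta\Omega_i$, $i=1,\dots,r$.

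**(C)** *If the offsets $\Delta\Omega_i$ are independent and uniform in $[-W/2,W/2]$, then*

$$\overline{\mathcal N}\le2r\left(1+\frac{2\Omega_u}{W}\right),\qquad \mathrm{Prob}(\mathcal N\ne2r)\le\frac{4r^3\Omega_u}{W}.\tag{4}$$

*This holds for any spin $s$.*

Our tools are i) degenerate perturbation theory for finite clusters with widely separated energy scales, ii) a finite-size criterion for each phase of the infinite system, iii) an iterated folding map, and iv) an averaging argument based on monotonicity. Several ideas are borrowed. The hierarchy of scales is that of strong-disorder renormalization [10]. Strongly bound groups of spins serve as single spins, as in Ref. [11]. Repeated folding is a known source of exponentially many oscillations in neural networks [12], and the proof of (C) is a variant of the Margulis–Russo argument [13].

We begin with finite clusters. For (A) and (B) we set $\Delta\Omega=1$, so that even and odd rows carry the fields $h_+=1+\Omega$ and $h_-=1-\Omega$. The parameter $\Omega$ ranges over a compact subinterval of $(-1,1)$. All limits below concern finite matrices and are uniform on this interval. "Const" always means independent of $\Omega$.

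A *network* consists of disjoint connected sets $v$ of at least two lattice sites, called vertices, with the Hamiltonian

$$H_{\rm net}=-\sum_v\lambda_vf_v(\Omega)\,\tau^z_v-\sum_{uv}J_{uv}\tau^x_u\tau^x_v,\qquad f_v(\Omega)=\prod_{j\in v}\frac{h_j(\Omega)}{h_j(\Omega_0)}.\tag{5}$$

Here $\tau^\alpha_v$ are Pauli matrices, $\Omega_0\in(-1,1)$ is a reference point, and $\lambda_v>0$ and $J_{uv}\ge0$ are arbitrary constants. Only vertices that touch on the lattice may be coupled.

Every network can be realized by (1), with some bonds temporarily equal to zero. Give all bonds inside $v$ a large value $K_v$. The two fully polarized states of $v$ are then mixed at order $|v|$ of perturbation theory. All orders of flipping the spins contribute with the same sign, so the effective transverse field is a positive constant times $K_v^{1-|v|}\prod_{j\in v}h_j\,(1+o(1))$. On this doublet each $\sigma^x_j$, $j\in v$, tends to $\tau^x_v$.

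Choose $K_v$ so that the effective field is $\eta\lambda_vf_v(1+o(1))$, and join $u$ to $v$ by one bond $\eta J_{uv}$. As $\eta\to0$, the low-energy part of $H/\eta$ converges to (5) up to a constant, and all other levels move to infinity.

We call a network *pinned* if one vertex $c$, its *core*, has $\lambda_c=0$ and is fixed at $\tau^x_c=1$. By the Perron–Frobenius theorem its GS $\psi$ is unique and positive in the $\tau^x$ basis. We keep track of

$$m_v=\langle\psi|\tau^x_v|\psi\rangle,\qquad Q=\langle\psi|\prod_{v\ne c}\tau^z_v|\psi\rangle>0 .$$

Suppose the core is released by giving it a small $\lambda_c>0$. The state $\psi$ and its spin-reversed partner then combine into an even GS $|e\rangle$ and an odd state $|o\rangle$. First-order degenerate perturbation theory gives their splitting $\Delta$ and matrix elements,

$$\Delta=2\lambda_cf_cQ\,(1+o(1)),\qquad\langle e|\tau^x_v|o\rangle\to m_v .\tag{6}$$

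The gap $\Gamma$ to the remaining levels stays bounded away from zero. The static longitudinal susceptibility is therefore

$$\chi_{uv}=2\sum_{\alpha\ne e}\frac{\langle e|\tau^x_u|\alpha\rangle\langle\alpha|\tau^x_v|e\rangle}{E_\alpha-E_e}=\frac{2m_um_v}{\Delta}(1+o(1))+O(1/\Gamma).\tag{7}$$

Pinned networks are enlarged by two rules.

*Rule 1 (attaching a vertex).* Add a vertex $v$ with $\lambda_v=\epsilon$ and couplings $\epsilon J_u$ to old vertices $u$, and let $\epsilon\to0$. The GS tends to $\psi$ times the GS of $-f_v\tau^z_v-e^X\tau^x_v$, where $e^X=\sum_uJ_um_u$ is the *local field*. The old $m_u$ are unchanged in the limit, while

$$m_v=\frac{e^X}{\sqrt{e^{2X}+f_v^2}},\qquad Q\to\frac{Q f_v}{\sqrt{e^{2X}+f_v^2}} .\tag{8}$$

Hence, with errors at most $|\ln f_v|+1$,

$$\ln m_v\approx\min(X,0),\qquad -\ln Q\ \text{ increases by }\approx\max(X,0).\tag{9}$$

Since the $J_u$ are free, any constant may be added to $X$. We call the attachment *strong* if $X\ge0$ on the whole $\Omega$ interval, and *weak* if $X\le0$ there.

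*Rule 2 (changing the core).* Release the core $c$ with a small $\lambda_c$. Then couple a new pinned core to a vertex $u$ by a much smaller bond $J$. This bond acts as a longitudinal field, so the new magnetizations are $J\chi_{vu}+o(J)$, and the GS tends to the even state $|e\rangle$. By (6) and (7),

$$m_v\to{\rm const}\cdot\frac{m_vm_u}{f_cQ}\quad\text{for all old }v,\qquad Q\to1 .\tag{10}$$

The small parameters are chosen one after another. Thus in any finite sequence of steps, (8) and (10) hold with relative errors as small as we wish.

Next we pass to the infinite system. Suppose a pinned network with core $c$ fits in $p$ columns of the ladder, and that one vertex $b$, with $m_b>0$, contains all $p$ sites of row 4. Put

$$\Phi(\Omega)=\ln\frac{m_b^2}{f_cQ}.\tag{11}$$

*Criterion. There is an absolute constant $C_0$ with the following property. If $U,V$ are compact and $\min_U\Phi-\max_V\Phi\ge C_0$, then there are positive bonds of period $p$ giving the Ising phase on $U$ and exponential decay on $V$. This holds on the ladder and on $\mathbb Z^d$, $d\ge2$.*

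To prove it, release the core and realize the network in every cell. Join the rows 4 of consecutive cells by a bond $I=2\gamma\eta\lambda_c$, with $\gamma>0$ a constant. Let $\lambda_c\to0$, with $\eta$ tending to zero fast enough that (6) and (7) carry over to the lattice cell. From now on $\Delta$ and $\Gamma$ refer to that cell. Then

$$\Delta/\Gamma\to0,\qquad Im_b^2/\Delta\to g(\Omega)=\gamma e^{\Phi(\Omega)} .$$

We show that near this limit $g\le\frac15$ implies exponential decay and $g\ge g_0$ implies order, where $g_0$ is an absolute constant. The criterion follows with $C_0=\ln5g_0$ and a suitable $\gamma$.

For the decay we use the Simon–Lieb inequality in the form of Ref. [14]. For a classical ferromagnet with couplings $K_{kk'}$, a set $S\ni j$ and a site $l\notin S$, it gives

$$\langle\sigma_j\sigma_l\rangle\le\sum_{k\in S,\;k'\notin S}K_{kk'}\langle\sigma_j\sigma_k\rangle_S\,\langle\sigma_{k'}\sigma_l\rangle ,$$

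where $\langle\cdot\rangle_S$ refers to the isolated set $S$. Apply this to the Trotter approximation of (1), taking for $S$ one cell at all imaginary times. In the limit, the sum over times produces the susceptibility matrix $\chi$ of the isolated cell.

Let $\mathbf I_{kk'}$ be the sum of the bonds from $k$ to the translates of $k'$ outside the cell. Iteration bounds $G_{jl}$ by the largest row sum of $(\chi\mathbf I)^n$, with $n$ proportional to $|j-l|$. So correlations decay exponentially if the spectral radius of $\chi\mathbf I$ is less than 1.

In our case $\mathbf I$ involves only the two ends of row 4. By (7), the nonzero eigenvalues of $\chi\mathbf I$ are those of a $2\times2$ matrix whose entries all tend to $2g$. The spectral radius thus tends to $4g\le\frac45$.

For the order we use the space–time random-cluster representation [8,9]. In it, a spin correlation equals the probability that the two space–time points are connected. Moreover, whatever the configuration outside a space–time box, a connection inside the box is at least as probable as in the isolated box with free boundaries. Free boundaries in time correspond to the state with all $\sigma^z_j=1$. This state is even in each cell, and its overlap with $|e\rangle$ is at least $2^{-N_c/2}$ for a cell of $N_c$ sites, because $|e\rangle$ is positive.

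Put $T=\theta/\Delta$, so that $T\Gamma\to\infty$ for fixed $\theta$. Choose one site of the core, and let $(i,k)$ denote this site in cell $i$ at time $kT$. These points form a square grid. We call a link of the grid open if its ends are connected inside the following box.

- For the link from $(i,k)$ to $(i,k+1)$, the box is cell $i$ during $[(k-1)T,(k+2)T]$. In the isolated box the connection probability tends to $e^{-\theta}$.
- For the link from $(i,k)$ to $(i+1,k)$, the box is cells $i$ and $i+1$ during $[(k-1)T,(k+1)T]$. Only the states $|ee\rangle$ and $|oo\rangle$ survive in the limit. In this basis the connection probability tends to

$$\frac{2\phi_1\phi_2}{\phi_1^2+\phi_2^2},\qquad\begin{pmatrix}\phi_1\\ \phi_2\end{pmatrix}=\exp\left[\theta\begin{pmatrix}0&g\\ g&-2\end{pmatrix}\right]\begin{pmatrix}1\\0\end{pmatrix},$$

and this tends to 1 as $g\to\infty$ at fixed $\theta$.

Given $\zeta>0$, choose first $\theta$ small and then $g_0$ large, so that both probabilities exceed $1-\zeta$ for $g\ge g_0$. Each box meets at most $K$ others, with $K$ an absolute constant. Any $n$ links therefore include $n/(K+1)$ links with disjoint boxes, and are all closed with probability at most $\zeta^{n/(K+1)}$. For a small absolute $\zeta$, the Peierls contour estimate shows that any two grid points are connected with probability at least $\frac12$. This is long-range order.

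Now fix all parameters and give every missing bond of the ladder, or of $\mathbb Z^d$, a small positive value. On $\mathbb Z^d$ the ladder is repeated with period 6 along $j_2$ and period 1 in the remaining directions. Order on $U$ persists by the Griffiths inequalities. The spectral radius stays below 1 on $V$ by continuity. The criterion is proved.

Both (A) and (B) need two magnetizations that depend steeply, and in opposite senses, on $\Omega$. Fix an integer $M$ and put $n=2M+5$. We use the following vertices.

- The vertex $a_0$ occupies columns $1-n,\dots,0$ of row 2.
- The vertex $b_0$ occupies columns $2-n,\dots,1$ of row 1.
- Columns $2-n,\dots,-4$ of row 3 are divided into $M$ pairs of neighbouring sites, the *leaves* of $a_0$. The same columns of row 0 give the $M$ leaves of $b_0$.
- The vertex $c_0=\{(-n,2),(-n,1),(1-n,1)\}$ touches both $a_0$ and $b_0$.

Pin the first leaf of $a_0$ and attach $a_0$ to it with a very small local field. By (8), $m_{a_0}\propto h_+^{-n}$ and $Q=1$ to any desired accuracy. Now apply Rule 2 with $u=a_0$ a total of $M$ times, the new cores being the remaining leaves and finally $c_0$. A leaf has $f\propto h_-^2$, so each step maps $m_{a_0}$ to ${\rm const}\cdot m_{a_0}^2/h_-^2$.

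Treat $b_0$ in the same way, with the same final core $c_0$. Since $c_0$ is pinned, the two parts are independent. Put $x=-\ln h_+$ and $y=-\ln h_-$. We obtain $|\ln Q|\le1$ and, up to constants and errors at most 1,

$$\ln m_{a_0}\approx A_0=D(x+\nu y),\qquad\ln m_{b_0}\approx B_0=D(y+\nu x),\tag{12}$$

where $D=2^Mn$ and $\nu=2(2^M-1)/D<2/n$. The slopes are exponentially large in the length of the cell.

We now prove (A). Let $L$ be large, $M=9L$ and $R_0=17^L$. Differentiating (12) gives

$$\frac{dA_0}{d\Omega}=-D\,\frac{1-\nu-(1+\nu)\Omega}{1-\Omega^2},\qquad\frac{dB_0}{d\Omega}=D\,\frac{1-\nu+(1+\nu)\Omega}{1-\Omega^2}.$$

At $\Omega_0=(3-2\sqrt2)(1-\nu)/(1+\nu)$ these slopes are $-\kappa$ and $\sqrt2\,\kappa$, with $\kappa\ge D/2$. We restrict $\Omega$ to the window $[\Omega_0,\Omega_0+\delta]$ with $\delta=R_0/\kappa$, and put $w_0=-\kappa(\Omega-\Omega_0)$.

The second derivatives of (12) are $O(D)$, and $D\delta^2\le4(289/512)^L\to0$. Also $L\delta\to0$, so $|\ln f_v|\le1$ on the window for every vertex of $O(L)$ sites. Thus the following statement holds for $k=0$ with $\varepsilon_0=2$.

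*There is a pinned network with core $c_k$, with $|\ln Q|\le1$, and with vertices $a_k,b_k$ such that*

$$|\ln m_{a_k}-w_k-{\rm const}|\le\varepsilon_k,\qquad|\ln m_{b_k}+\sqrt2\,w_k-{\rm const}|\le\varepsilon_k.\tag{13}$$

*Here $w_k(\Omega)$ is continuous and sweeps monotonically between $0$ and $-R_k$ exactly $2^k$ times.*

To pass from $k$ to $k+1$, put $z=w_k+(2-\sqrt2)R_k$. Define $A=\ln m_{a_k}+{\rm const}$ and $B=\ln m_{b_k}+{\rm const}$, with the constants chosen so that $|A-z|\le\varepsilon_k$ and $|B+\sqrt2z|\le\varepsilon_k$. We add five vertices. In the following list, equalities hold up to additive constants and absolutely bounded errors.

1. Attach $d_k$ to $a_k$ with local field $e^A$. By (9), $\ln m_{d_k}=\min(A,0)$, and $-\ln Q$ gains $\max(A,0)$.
2. Attach $q_k$ strongly to $d_k$. Then $-\ln Q$ gains $\min(A,0)$.
3. Attach $a_{k+1}$ strongly to $b_k$. Then $\ln m_{a_{k+1}}=0$, and $-\ln Q$ gains $B$.
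4. Attach $b_{k+1}$ weakly to $a_k$ and $b_k$, with local field proportional to $e^A+e^B$. Then $\ln m_{b_{k+1}}=\max(A,B)$. The total is now $-\ln Q=A+B$.
5. Apply Rule 2 with $u=d_k$ and a new core $c_{k+1}$. By (10), $A+B+\min(A,0)$ is added to the logarithm of every old magnetization, and $Q$ is reset to 1.

The new values of $\ln m_{a_{k+1}}$ and $\ln m_{b_{k+1}}$ are therefore

$$A'=A+B+\min(A,0),\qquad B'=A'+\max(A,B).\tag{14}$$

This map is nondecreasing in both arguments. Nevertheless it folds the line $B=-\sqrt2A$ onto a half of itself. Substituting $(A,B)=(z,-\sqrt2z)$ gives $(A',B')=(w_{k+1},-\sqrt2w_{k+1})$ with

$$w_{k+1}=\begin{cases}(1-\sqrt2)\,z,&z\ge0,\\ (2-\sqrt2)\,z,&z\le0.\end{cases}\tag{15}$$

In one sweep of $w_k$, the variable $z$ runs between $(2-\sqrt2)R_k$ and $(1-\sqrt2)R_k$. At both ends $w_{k+1}=-(3\sqrt2-4)R_k$, and at $z=0$ it vanishes. Each sweep thus becomes two, with $R_{k+1}=(3\sqrt2-4)R_k$.

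The map (14) has Lipschitz constant 4 in the maximum norm. Hence (13) holds at level $k+1$ with $\varepsilon_{k+1}=4\varepsilon_k+C$, where $C$ is absolute. After $L$ steps,

$$\varepsilon_L=O(4^L),\qquad R_L=(51\sqrt2-68)^L>(4.12)^L .\tag{16}$$

It remains to place the vertices on the ladder. They are the following horizontal segments.

| Vertex | Columns | Row, $k$ even | Row, $k$ odd |
|---|---|---|---|
| $a_k$, $1\le k\le L$ | $3k-1,\ 3k$ | 2 | 1 |
| $b_k$, $1\le k\le L$ | $3k-2,\dots,3k+1$ | 1 | 2 |
| $q_k$, $0\le k<L$ | $3k-3,\ 3k-2$ | 3 | 0 |
| $d_k$, $0\le k<L$ | $3k-1,\ 3k$ | 3 | 0 |
| $c_{k+1}$, $0\le k<L$ | $3k+1,\ 3k+2$ | 3 | 0 |

These segments are disjoint from each other and from the vertices used in (12). All pairs coupled in steps 1–5 touch. In particular, $b_k$ and $b_{k+1}$ share the rung in column $3k+1$. We enlarge $b_L$ by the sites above it in column $3L+1$ and by the whole of row 4.

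The construction occupies $n+3L+2=21L+7$ columns. For a given large $p$ we take $L=\lfloor(p-7)/21\rfloor\ge p/22$, and use only row 4 in the spare columns.

With $b=b_L$, Eqs. (11) and (13) give $\Phi=-2\sqrt2\,w_L+{\rm const}+O(4^L)$. Let $U$ be the set where $w_L\le-\frac23R_L$ and $V$ the set where $w_L\ge-\frac13R_L$. By (16), the criterion applies for large $L$. Each of the $2^L$ sweeps of $w_L$ then contains a transition in its interior. This proves (A).

We turn to (B). Work on a compact interval in $(-1,1)$ containing $U$ and $V$, and take a smooth function $F(\Omega)$ equal to 1 on $U$ and to 0 on $V$. Since $e^{-x}+e^{-y}=2$, we can write

$$F=\left(F-\Lambda e^{-x}\right)+\left(2\Lambda-\Lambda e^{-y}\right).$$

For large $\Lambda$, the first bracket is an increasing concave function of $x$, and the second is an increasing concave function of $y$.

Up to a constant, such a function of $x$ is a uniform limit of sums $\sum_i\rho_i\min(x,t_i)$ with rational $\rho_i\ge0$. Approximate both brackets in this way and multiply by a large common denominator. We obtain integers $n_i,n_i'\ge0$ such that

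$$\Psi=x+y+\sum_{i=1}^{k}n_i\min(x,t_i)+\sum_{i=1}^{k'}n_i'\min(y,t_i')\tag{17}$$

satisfies $\min_U\Psi-\max_V\Psi\ge1$. Order the thresholds as $t_1>\dots>t_k$ and $t'_1>\dots>t'_{k'}$. By adding terms with zero coefficients, we may assume that $t_k$ and $t'_{k'}$ lie strictly below the ranges of $x$ and $y$, and that $n_k=0$.

Start from the network (12), and let $M\to\infty$ with these numbers fixed. Continue $a_0$ along row 2 by consecutive segments $v_1,\dots,v_k$. Attach $v_1$ to $a_0$ with a local field proportional to $m_{a_0}$ and equal to $e^{A_0-Dt_1}$ within the accuracy of (12). Attach each further $v_i$ to $v_{i-1}$ with local field $e^{D(t_{i-1}-t_i)}m_{v_{i-1}}$.

The cell has $O(M)$ sites, so the errors in (9) are $O(M)$. To this accuracy,

$$\ln m_{v_i}=\min(A_0-Dt_i,0).$$

The vertex $v_i$ adds $\min(A_0,Dt_{i-1})-\min(A_0,Dt_i)$ to $-\ln Q$, where $t_0=\infty$. For large $M$ these terms sum to $A_0+{\rm const}$.

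Make each $v_i$ long enough to touch $n_i$ separate pairs of sites in row 3, and attach these pairs strongly to it. They add $n_i\min(A_0,Dt_i)+{\rm const}$ to $-\ln Q$. Repeat the construction for $b_0$ in rows 1 and 0, using $t_i'$ and $n_i'$.

The vertex $b=v_k$ has no pairs above it, so we can extend it through row 3 to contain row 4. It has $\ln m_b=O(M)$. Since $\nu\to0$ and $M=o(D)$,

$$\Phi=D\,[\Psi+o(1)]+{\rm const}.$$

The criterion applies for large $M$, which proves (B).

Finally we prove (C). Note first that $\Omega_u$ is finite. The Simon–Lieb inequality for a single site, whose susceptibility is $1/h_j$, gives $\Omega_u\le\max_j\sum_kI_{jk}$.

Put $h_i=|\Omega+\Delta\Omega_i|$ and fix $\epsilon>0$. Let $E_\epsilon(\Omega)$ be the event that the pattern with moduli $\max(h_i-\epsilon,0)$ is in the Ising phase while the pattern with moduli $h_i+\epsilon$ is paramagnetic. By monotonicity, this event occurs whenever $\Omega$ is at distance less than $\epsilon$ from a transition. It requires $\min_ih_i\le\Omega_u+\epsilon$, and hence $|\Omega|\le W/2+\Omega_u+\epsilon$.

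Raise the $r$ moduli from their lower to their upper values one at a time. On $E_\epsilon(\Omega)$ the phase changes at some step $i$. Then $h_i$ is within $\epsilon$ of a threshold that depends only on $\Omega$, $\epsilon$ and the other offsets. For each $i$ this has probability at most $4\epsilon/W$, so $\mathrm{Prob}\,E_\epsilon(\Omega)\le4r\epsilon/W$.

For a fixed pattern, the $\epsilon$-neighbourhoods of any finite set of transitions are disjoint when $\epsilon$ is small. Therefore

$$\mathcal N\le\liminf_{\epsilon\to0}\frac1{2\epsilon}\int d\Omega\;\mathbf 1_{E_\epsilon(\Omega)} .$$

Averaging with Fatou's lemma gives $\overline{\mathcal N}\le(W+2\Omega_u)\,2r/W$, which is the first bound in (4).

Suppose now that all offsets differ by more than $2\Omega_u$. This fails with a probability $P\le2r(r-1)\Omega_u/W$. The system is in the Ising phase near each of the $r$ points $\Omega=-\Delta\Omega_i$. It is paramagnetic midway between neighbouring points and for large $|\Omega|$, because there all $h_i>\Omega_u$. Hence $\mathcal N\ge2r$.

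Comparing with the bound on the mean, the probability that the offsets are separated and yet $\mathcal N>2r$ is at most $4r\Omega_u/W+2rP$. Adding $P$ gives the second bound in (4).

For spin $s$, write each $2s^\alpha_j$ as a sum of $2s$ Pauli matrices. This gives a spin-$\frac12$ ferromagnet whose unique positive GS is symmetric in the spins of each site, and so is the spin-$s$ GS. The argument used only monotonicity, the finiteness of $\Omega_u$, and a periodic chain through every site. All three remain available, so (C) is proved.

To conclude, the limit of $2p$ transitions found for the alternating chain does not extend to other lattices. Without any frustration, a five-leg ladder in a field of period 2 can have exponentially many transitions in the bond period, and its critical fields can be placed near any prescribed positions in $(-\Delta\Omega,\Delta\Omega)$. Such behaviour requires tuning. The bonds in our examples span many orders of magnitude, and the transitions in (A) lie in an exponentially narrow window. For most strongly modulated patterns with $r$ sublattices there are exactly $2r$ transitions, in every dimension and for every spin.

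We have not determined the critical exponents of the new transitions. The low-energy model in our limit is a uniform transverse Ising chain, which suggests its exponents for the ladder, but this is not proved here. An upper bound on $\mathcal N$ valid for all parameters, and the smallest number of legs that allows exponential growth, also remain open.
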